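# The Ordinal Byzantine Secretary Problem with Self-Generated Predictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Byzantine secretary problem, green candidates arrive at random times, red candidates arrive at times chosen by an adversary, and the colors are hidden. The probability maximization version asks for a candidate at least as good as the second-best green one. The best known success probability for $n$ candidates is $\Omega(1/\log n)$. We show that a constant probability can be achieved using only comparisons. Our algorithm computes predictions from past candidates so that a green candidate who deviates from them is almost always caught on a list of constant size. Against the $j$th best green candidate, the success probability tends to $1$ as $j$ grows. When $k$ hires are allowed, we hire in expectation $(1-o_k(1))(j-H_j)$ candidates at least as good as the $j$th best green one, for all $j\le k$ simultaneously, where $H_j$ is the harmonic number. We also show that the term $j-H_j$ is optimal. None of these guarantees depends on $n$.

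## 1 Introduction

Many online problems that are hopeless in the worst case become tractable when the input arrives in random order. The standard example is the secretary problem, where the best candidate can be hired with probability $1/\mathrm e$ (Dynkin, 1963). This guarantee is fragile. If one outstanding applicant arranges to be interviewed first, Dynkin's algorithm hires nobody.

Bradac, Gupta, Singla, and Zuzic (2020) introduced the *Byzantine secretary problem* to study such manipulation. Green candidates arrive at random times, while any number of red candidates arrive at adversarial times. Competing with the best green candidate is impossible, so the benchmark is the second best. They proved that some algorithm meets this benchmark with probability $\Omega(1/\log^2 n)$. Argue, Gupta, Molinaro, and Singla (2022) improved this to $\Omega(1/\log n)$. These studies left open whether the probability must vanish as $n$ grows.

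We answer this question with an approach that resembles one that Fujii and Yoshida (2023) developed for the secretary problem with predictions. Their algorithms follow the predictions until some candidate deviates from them, and then use a prediction-free rule. If nobody deviates, the predictions suffice. If somebody does, the random arrival time of that candidate makes the second rule effective.

Two obstacles arise in the Byzantine model. No predictions are supplied, and red candidates can create any number of misleading deviations. We overcome both by generating the predictions from the input, in a way that also isolates the green deviations.

### 1.1 Our contributions

Let $g_j$ be the $j$th best green candidate. Our main tool is an online *predictor*. At each time $t$, it may name a past candidate $T(t)$ and predict that candidates at least as good will arrive soon. For every input, the prediction is correct at most times. The predictor also maintains a list whose size is independent of $n$. With probability close to $1$, each green candidate is either worse than the current prediction or placed on the list.

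For the single-choice problem, we hire a candidate at least as good as $g_2$ with constant probability. We can also hire one at least as good as $g_j$ with probability $1-O(j^{-1/12})$.

For the multiple-choice problem with capacity $k$, let $N_j$ be the number of hires at least as good as $g_j$. We give one algorithm that satisfies
$$\mathbb E[N_j]\ge \bigl(1-O(k^{-1/200})\bigr)(j-H_j)\qquad\text{for all } j\le k,$$
where $H_j=\sum_{i\le j}1/i$. No ordinal algorithm can guarantee more than $j-H_j$ for all $n$. Consequently, the optimal ordinal competitive ratio against the benchmark of Bradac et al. converges to exactly $1/2$ as $k$ grows.

We have not optimized the constants or exponents.

### 1.2 Outline of this paper

- Section 2 defines the model.
- Section 3 constructs the predictor.
- Section 4 treats the single-choice problem.
- Section 5 proves the upper bound $j-H_j$.
- Section 6 gives a multiple-choice algorithm that asymptotically attains this bound.

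### 1.3 Related work

In the random order model, Kleinberg (2005) obtained the ratio $1-O(1/\sqrt k)$ for $k$ hires. Fujii and Yoshida (2023) combined the algorithms of Dynkin and Kleinberg with predicted values. Beyhaghi, He, and Musco (2026) studied predictions under matroid, knapsack, and matching constraints. In these studies the predictions may be corrupted, but the order is random.

Kesselheim and Molinaro (2020) studied adversarial arrivals that occur in bursts. We make no assumption on the number or timing of the red candidates.

Drucker (2013) and Qiao and Valiant (2019) showed that an arbitrary sequence admits accurate forecasts at a suitably random moment. Our predictor is similar in spirit, although we do not use their results. The tree of counters in Lemma 2 is adapted from quantile summaries such as the q-digest (Shrivastava et al., 2004).

The closest studies are those of Bradac et al. (2020) and Argue et al. (2022). Besides probability maximization, they considered value maximization with access to numerical values. The former obtained the ratio $1-\varepsilon$ when $k\ge\mathrm{poly}(\varepsilon^{-1}\log n)$, and the latter obtained $\Omega(1/\log^* n)$ when $k=1$. Such bounds do not give a success probability, because a rare hire of huge value can account for the whole expectation. Section 4.1 compares the techniques.

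## 2 Preliminaries

There are $n$ candidates with a strict total order, and $x>y$ means that $x$ is better. The symbol $\bot$ is smaller than every candidate, and $\max\emptyset=\bot$. For a set $P$ of candidates, define
$$\operatorname{pred}(P,y)=\max\{x\in P: x\le y\}.$$

The adversary fixes the order, the colors, and an arrival time $t_x\in[0,1)$ for each red candidate $x$. Each green candidate then receives an independent uniform time in $[0,1)$. We denote the green candidates by $g_1>g_2>\cdots$. Every statement about $g_j$ assumes that $g_j$ exists.

An *ordinal* algorithm knows $n$. At each arrival, it observes the time and the rank of the candidate among those seen so far, and it decides irrevocably whether to hire. All our algorithms are ordinal.

In the value maximization version, the candidates have nonnegative values $v(x)$ consistent with the order. An algorithm with capacity $k$ is *$\alpha$-competitive* if its expected total value is at least $\alpha V^*$. Here $V^*=\sum_{j=2}^{k+1}v(g_j)$, and missing terms are zero.

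### 2.1 Green arrivals as random times

We call a $\{0,1\}$-valued process $(X_t)_{t\in[0,1)}$ *predictable* if $X_t$ is a measurable function of $t$ and of the identities and times of the candidates arriving strictly before $t$.

**Lemma 1.** *Let $X$ be predictable. For every green candidate $x$,*
$$\mathbb E[X_{t_x}]=\int_0^1\frac{\mathbb E[X_t\mathbf 1\{t_x\ge t\}]}{1-t}\,\mathrm dt. \tag{1}$$
*For every nonempty set $G$ of green candidates,*
$$\mathbb E\int_0^1X_t\,\mathrm dt\le\frac1{|G|}\sum_{x\in G}\mathbb E[X_{t_x}]+\frac2{\sqrt{|G|}}. \tag{2}$$

*Proof.* The arrivals before $t$ have the same distribution given $t_x=t$ as given $t_x\ge t$. This proves (1).

Let $Y_t=|\{x\in G:t_x\ge t\}|$. Its mean is $|G|(1-t)$, and its variance is at most its mean. Hence
$$\mathbb E[X_tY_t]\ge |G|(1-t)\,\mathbb E[X_t]-\sqrt{|G|(1-t)}.$$
Summing (1) over $G$ and using $\int_0^1(1-t)^{-1/2}\mathrm dt=2$ gives (2). ∎

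## 3 Generating predictions

We first forecast a sequence whose terms belong to a known ordered set. We then supply such sets at every time scale.

### 3.1 Forecasts over a fixed ordered set

**Lemma 2.** *Let $a,m,d$ be positive integers, let $A$ be a totally ordered set with $|A|\le2^d$, and let $\nu\ge26a^3md$. There is a deterministic rule that computes $f_i\in A$ from $z_1,\dots,z_{i-1}$ such that the following hold for every $z_1,\dots,z_\nu\in A$.*

*(a) For all but at most $\nu/a$ indices $i$, at least $m$ indices $l>i$ satisfy $z_l\ge f_i$.*

*(b) For each $\theta\in A$, at most $\nu/a$ indices $i$ satisfy $f_i<\theta\le z_i$.*

*Proof.* Put $R=2a$ and $L=12a^2m$. Take a binary tree of depth at most $d$ whose nodes are intervals of $A$. The root is $A$, the two children of a node partition it, and the leaves are singletons.

When $z_i$ is revealed, follow the path from the root to $\{z_i\}$. *Charge* $i$ to the first node that is a leaf or has been charged fewer than $L$ times. Let $r_i\le z_i$ be the minimum of that node. Define $f_1=\min A$ and
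$$f_i=\max\{r_l:\max\{1,i-R\}\le l<i\}\qquad(i\ge2).$$

(a) A charged node is either the root or a child of a node charged $L$ times. Thus at most $1+2\nu/L$ nodes are charged. Call an index *final* if it is among the last $m$ indices charged to its node.

Suppose that $i\ge2$ violates (a), and choose $l\in[i-R,i)$ with $f_i=r_l$. Fewer than $m$ indices after $i$ are charged to the node of $l$. The last index up to $i$ charged to this node is therefore final, and it lies in $[i-R,i]$. Hence the number of violations is at most
$$1+(R+1)m\left(1+\frac{2\nu}L\right)\le1+3am+\frac\nu{2a}\le\frac\nu a.$$

(b) If $r_i<\theta\le z_i$, then $i$ is charged to an internal node containing $\theta$. There are at most $dL$ such indices. Any two indices with $f_i<\theta\le r_i$ are more than $R$ apart, so there are at most $1+\nu/R$ of them. The total is at most $12a^2md+1+\nu/(2a)\le\nu/a$. ∎

### 3.2 The predictor

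Fix a positive integer $q$, and put $q_h=2^{h+3}q$ and $b_h=q_h^5$ for $h\ge0$. Divide $[0,1)$ into $q$ equal half-open *cells* of level $0$. Recursively divide each cell of level $h$ into $b_h$ equal children of level $h+1$.

Let $D\ge0$ be the smallest integer such that the cells of level $D+2$ have length at most $1/(4qn)$. We write $\operatorname{best}(W)$ for the best candidate arriving in a cell $W$, or $\bot$ if there is none.

Each cell $V$ of level at most $D+1$ has a list $Q(V)$ of candidates that arrived in it. The lists of the earlier children of $V$ provide the ordered set for the forecasts in a later child.

> **Algorithm 1** (Predictor with parameter $q$)
>
> Set $Q(V)=\emptyset$ for every cell $V$ of level $D+1$. For every cell $V$ of level $h\le D$, do the following.
>
> 1. At the start of each child $U$ of $V$, let $P(U)$ be the union of $Q(U')$ over the earlier children $U'$ of $V$.
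> 2. At the end of each child $W$ of $U$, let $z(W)=\operatorname{pred}(P(U),\operatorname{best}(W))$.
> 3. Within each $U$, apply Lemma 2 to the sequence of the $z(W)$, with $A=P(U)\cup\{\bot\}$, $a=q_h$, and $m=q$. This gives a forecast $f(W)$ at the start of $W$.
> 4. At the end of $V$, let $Q(V)=\{\operatorname{best}(W),z(W): W\text{ is a grandchild of }V\}\setminus\{\bot\}$.
>
> The prediction $T(t)$ is the maximum of $f(W)$ over the cells $W\ni t$ of levels $2,\dots,D+2$. The list $Q$ is the union of $Q(V)$ over the cells $V$ of level $0$. Each of these lists is *announced* at the end of its cell.

We check that Lemma 2 applies in Step 3. Step 4 gives $|Q(V)|\le2b_hb_{h+1}$ at level $h$, so
$$|A|\le3b_hb_{h+1}b_{h+2}\le2^{17}q_h^{15}.$$
Since $q_h\ge8$, we may take $d\le18+15\log_2q_h\le8q_h$. As $q\le q_h/8$, we obtain $26a^3md\le26q_h^5\le b_{h+1}$, which is the length of the sequence.

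The prediction $T(t)$ depends only on arrivals strictly before $t$. We call a time $t$ *reliable* if $T(t)=\bot$ or at least $q$ candidates $y\ge T(t)$ arrive in $(t,t+1/q)$. A candidate $x$ *deviates* if $x>T(t_x)$, and *conforms* otherwise.

**Theorem 1.** *Algorithm 1 has the following properties.*

*(i) We have $|Q|\le2^{36}q^{11}$, and each member of $Q$ is announced within time $1/q$ of its arrival.*

*(ii) For all arrival times, the set of unreliable times has measure at most $1/q$.*

*(iii) For every green candidate $x$, we have $\Pr(x\text{ deviates and }x\notin Q)\le1/q$.*

*Proof.* (i) There are $q$ cells of level $0$, each of length $1/q$. Hence $|Q|\le2qb_0b_1=2^{36}q^{11}$.

(ii) Consider a cell $W$ of level $h+2$ with $f(W)\neq\bot$ that is not an exception in Lemma 2(a). At least $q$ later siblings $W'$ satisfy $\operatorname{best}(W')\ge z(W')\ge f(W)$. Thus every unreliable time lies in an exceptional cell of some level. These cells have total length at most $\sum_h1/q_h\le1/(4q)$.

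(iii) Fix the times of all candidates other than $x$. Unprimed symbols refer to the run without $x$, using the same cells. Primed symbols refer to the run in which $x$ arrives at time $s$. Note that $T'(s)=T(s)$.

We first claim that
$$Q'(V)\text{ and }Q(V)\text{ contain the same candidates above }x. \tag{3}$$
This is clear at level $D+1$. Suppose that it holds for the children of $V$. Then $P'(U)$ and $P(U)$ agree above $x$ for every child $U$. Let $W$ be a child of $U$. If $\operatorname{best}(W)<x$, then $W$ contributes nothing above $x$ in either run. Otherwise $\operatorname{best}'(W)=\operatorname{best}(W)$, and if either of $z(W)$ and $z'(W)$ exceeds $x$, they are equal. This proves (3).

Call a cell $W$ of level at least $2$ *open* if $z(W)<x<\operatorname{best}(W)$. We define three sets of times from the run without $x$.

- $E_1$ is the union of the cells $W$ with $f(W)<x<z(W)$. Apply Lemma 2(b) in each $U$, with $\theta$ the smallest member of $P(U)$ above $x$, if there is one. This shows that $E_1$ has measure at most $\sum_h1/q_h\le1/(4q)$.
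- $E_2$ contains, for each cell $V$ of level at most $D$, the last child of $V$ that has an open child, if there is one. Its measure is at most $\sum_h1/b_h\le1/(4q)$.
- $E_3$ is the union of the cells of level $D+2$ that contain an arrival. Its measure is at most $1/(4q)$.

These sets do not depend on $s$. It therefore suffices to prove $x\in Q'$ when $s\notin E_1\cup E_2\cup E_3$ and $T(s)<x$. Let $V_h$ be the cell of level $h$ containing $s$. We show that $x\in Q'(V_h)$ for $h=D,D-1,\dots,0$.

*The case where $\operatorname{best}(V_{h+2})<x$.* Here $x=\operatorname{best}'(V_{h+2})\in Q'(V_h)$. Since $s\notin E_3$, this case covers $h=D$.

*The case where $\operatorname{best}(V_{h+2})>x$.* We have $f(V_{h+2})\le T(s)<x$. Since $s\notin E_1$, it follows that $z(V_{h+2})<x$, so $V_{h+2}$ is open. Since $s\notin E_2$, some child $U$ of $V_h$ later than $V_{h+1}$ has an open child $W$.

By induction, $x\in Q'(V_{h+1})\subseteq P'(U)$. Because $W$ is open, $P(U)$ has no member $y$ with $x<y\le\operatorname{best}(W)$. By (3), neither does $P'(U)$. As $\operatorname{best}'(W)=\operatorname{best}(W)>x$, we obtain $z'(W)=x$. Hence $x\in Q'(V_h)$. ∎

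## 4 Single-choice Byzantine secretary problem

If $g_2$ tends to conform, then the predictions are good thresholds. If it tends to deviate, then it appears on a list of constant size, which we can search. Since the colors are hidden, our algorithm chooses its mode at random.

The Secretary mode below is the two-checkpoint rule of Bradac et al. (2020). The Search mode is a simplified form of the binary search of Argue et al. (2022).

> **Algorithm 2** (Single choice)
>
> Run Algorithm 1 with $q=8$. Divide $[1/2,3/4)$ into $70$ equal windows, and choose a window $I$ uniformly at random. Use one of the following modes.
>
> - **Prediction** (probability $0.01$). Draw $\tau\in[0,1)$ uniformly. Hire the first candidate after $\tau$ that is at least $T(\tau)$.
> - **Secretary** (probability $0.98$). Hire the first candidate after $I$ that is better than every candidate in $I$.
> - **Search** (probability $0.01$). Let $\Lambda$ be the part of $Q$ announced by time $1/2$. In each window, if $\Lambda\neq\emptyset$, let $y$ be a median of $\Lambda$. If a candidate at least $y$ arrives in the window, mark the first one and delete all members at most $y$ from $\Lambda$. Otherwise, delete all members at least $y$. Hire the candidate marked in $I$, if any.

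The proof distinguishes whether every window contains a red candidate better than $g_2$.

**Theorem 2.** *For every instance, Algorithm 2 hires a candidate at least as good as $g_2$ with probability at least $10^{-5}$.*

*Proof.* First, suppose that some window contains no red candidate better than $g_2$. The Secretary mode succeeds if $I$ is this window, $g_2$ arrives in it, and $g_1$ arrives after time $3/4$. The success probability is at least
$$0.98\cdot\frac1{70}\cdot\frac1{280}\cdot\frac14>10^{-5}.$$

Next, suppose that every window contains such a red candidate. Define
$$p=\Pr(t_{g_2}<1/2\text{ and }g_2\text{ conforms}).$$
Let $\pi_{\mathrm P}$ and $\pi_{\mathrm S}$ be the success probabilities conditioned on the Prediction and Search modes, respectively.

Applying (1) to $X_t=\mathbf 1\{t<1/2,\ T(t)\ge g_2\}$ gives $\Pr(T(\tau)\ge g_2)\ge p/2$. The Prediction mode succeeds if this event holds and $\tau$ is reliable. By Theorem 1(ii),
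$$\pi_{\mathrm P}\ge\frac p2-\frac18.$$

Time $1/2$ is a boundary of the cells of level $0$. By Theorem 1(iii), $g_2$ initially belongs to $\Lambda$ with probability at least $1/2-p-1/8$. Assume that it does. Initially $|\Lambda|\le2^{69}$, and each window at least halves $|\Lambda|$, so $g_2$ is eventually deleted.

A window without a mark must have $y>g_2$, so it does not delete $g_2$. Thus $g_2$ is deleted in a window that has a mark and satisfies $y\ge g_2$. The Search mode succeeds if $I$ is that window. Hence
$$\pi_{\mathrm S}\ge\frac1{70}\left(\frac38-p\right).$$

The two bounds give $2\pi_{\mathrm P}+70\pi_{\mathrm S}\ge1/8$. The overall success probability is therefore at least $0.01(\pi_{\mathrm P}+\pi_{\mathrm S})\ge0.01/560>10^{-5}$. ∎

Against a lower benchmark, the predictions alone suffice, because few green candidates fit on the list.

**Theorem 3.** *For every $j$, the Prediction mode with $q=\lceil j^{1/12}\rceil$ hires a candidate at least as good as $g_j$ with probability $1-O(j^{-1/12})$.*

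*Proof.* Let $G=\{g_1,\dots,g_j\}$ and $X_t=\mathbf 1\{T(t)<g_j\}$. If $x\in G$ and $X_{t_x}=1$, then $x$ deviates. Theorem 1(i) and (iii) give
$$\sum_{x\in G}\mathbb E[X_{t_x}]\le2^{36}q^{11}+j/q.$$
The mode fails only if $X_\tau=1$ or $\tau$ is unreliable. By (2) and Theorem 1(ii), this has probability at most
$$\frac{2^{36}q^{11}}j+\frac2q+\frac2{\sqrt j}=O(j^{-1/12}).\qquad∎$$

### 4.1 Comparison with Argue et al. (2022)

Their binary search starts from all candidates in an initial time interval. There may be $n$ of them, so it uses $\Theta(\log n)$ windows, each with a tentative hire. Keeping one of these hires loses a factor of $\Theta(\log n)$.

Algorithm 1 also has a number of levels that grows with $n$, but we never choose among them. The errors in Theorem 1(ii) are summable over the levels. We can therefore take the maximum of all forecasts as one threshold, which is high enough whenever any level's forecast is. This is why the dependence on $n$ disappears.

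## 5 Hardness result for ordinal algorithms

Bradac et al. (2020) hid the best green candidate in an increasing sequence of red candidates. The same construction hides every green candidate who is worse than all earlier green candidates.

**Theorem 4.** *For all $j,k\ge1$, $n>j$, and every ordinal algorithm with capacity $k$, there is an instance with $n$ candidates on which*
$$\mathbb E[N_j]\le j-H_j+\frac{j(k+2)}{\sqrt{n-j}}.$$

*Proof.* Take $j$ green candidates and $\rho=n-j$ red candidates, with every red worse than every green. Draw the red times independently and uniformly, and let later red candidates be better. It suffices to bound the expectation over this distribution. We may also reveal each candidate's color after the decision on it.

Call a green candidate *low* if it is worse than all earlier green candidates. The $i$th green arrival is low with probability $1/i$. Hence the expected number of green candidates that are not low is $j-H_j$.

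Condition on the history and on the time of the next arrival. Suppose that $\rho'\ge\sqrt\rho$ red and $j'\le j$ green candidates remain. The next candidate is red with probability $\rho'/(\rho'+j')$. A red candidate and a low green candidate produce the same observation: each ranks above all earlier red candidates and below all earlier green ones. Given this observation, the candidate is green with probability at most $j/\sqrt\rho$.

The algorithm makes at most $k$ hires. Thus it hires at most $kj/\sqrt\rho$ low green candidates in expectation while $\rho'\ge\sqrt\rho$. Finally, each green candidate is followed by fewer than $\sqrt\rho$ red candidates with probability at most $(\sqrt\rho+1)/(\rho+1)\le2/\sqrt\rho$. Adding the three contributions proves the bound. ∎

## 6 Multiple-choice Byzantine secretary problem

Let $a=\lfloor k^{1/200}\rfloor$. We assume that $k$ exceeds a sufficiently large absolute constant, since otherwise the bound of Theorem 5 below is vacuous.

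Our algorithm has two parts. Part A uses a small share of the capacity and handles $j\le a^8$. Part B spends the rest at a steady rate and handles $j>a^8$. Like Kleinberg's algorithm, Part B derives thresholds from order statistics of earlier candidates, but it raises them to the prediction whenever the prediction is higher.

> **Algorithm 3** (Multiple choice)
>
> Run both parts on the whole input, and hire every candidate selected by either part.
>
> **Part A.** Run Algorithm 1 with $q=a^{17}$.
>
> 1. Whenever a member $y$ of $Q$ is announced, select the next $a^8$ candidates that are at least $y$.
> 2. At each of $aq$ independent uniform times $\tau$, select the next $a^8$ candidates that are at least $T(\tau)$.
>
> **Part B.** Run a separate copy of Algorithm 1 with $q=k^2$. Let $\ell=1/(a^5+1)$ and $\kappa=\lfloor(1-1/a)k/a^5\rfloor$. Draw $u\in[0,\ell)$ uniformly. For $i=1,\dots,a^5$, let $s_i=u+(i-1)\ell$ and call $[s_i,s_i+\ell)$ *slot $i$*. Group the slots into $a$ *epochs* of $a^4$ consecutive slots. In each epoch, do the following.
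>
> 1. Let $P$ be the part of $Q$ announced by the start of the epoch.
> 2. For $r=1,\dots,\kappa$, let $y_{r,i}$ be the $r$th best candidate in slot $i$, or $\bot$ if there is none. Let $z_{r,i}$ be the minimum of $\operatorname{pred}(P,y_{r,l})$ over the slots $l\le i$ of this epoch.
> 3. For each $r$, apply Lemma 2 to $(z_{r,i})_i$ with $A=P\cup\{\bot\}$, parameter $a$, and $m=1$. Let $f_{r,i}$ be the forecast.
> 4. In slot $i$, open $\kappa$ positions with thresholds $\theta_{r,i}=\max\{T(s_i),f_{r,i}\}$. If an arriving candidate meets the threshold of a vacant position, select it and fill the highest such position.

Lemma 2 applies in Part B because $d=O(\log k)$ and $a^4\ge26a^3d$. Part A selects at most $a^8(2^{36}a^{187}+a^{18})\le k/a$ candidates. Part B selects at most $a^5\kappa\le(1-1/a)k$. The capacity is therefore respected.

### 6.1 The case where $j\le a^8$

In this subsection, $T$, $Q$, and $q$ refer to Part A.

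**Lemma 3.** *If $j\le a^8$, then $\mathbb E[N_j]\ge(1-O(1/a))(j-H_j)$.*

*Proof.* The case $j=1$ is trivial, so let $j\ge2$. Put $G=\{g_1,\dots,g_j\}$. Let $Y$ be the number of members of $G$ that are better than some earlier member of $G$. As in Theorem 4, $\mathbb E[Y]=j-H_j$, which is at least $j/4$. Since $Y\le j$, it suffices to show that $N_j\ge Y$ with probability $1-O(1/a)$.

Let $\lambda(t)$ be the measure of $\{t'<t:T(t')\ge g_j\}$. If $\lambda(1)>2/q$, then the reliable times with $T(t)\ge g_j$ have measure at least $1/q$. Given the arrival times, Step 2 hits one of them with probability at least $1-\mathrm e^{-a}$. In that event, $N_j\ge a^8\ge Y$.

For the remaining case, consider the predictable process
$$X_t=\mathbf 1\{T(t)\ge g_j,\ \lambda(t)\le2/q\}.$$
Its integral is at most $2/q$ on every input. For $x\in G$, the value $X_{t_x}$ can be computed from the run without $x$, which is independent of $t_x$. Hence $\Pr(X_{t_x}=1)\le2/q$. If $\lambda(1)\le2/q$ and $x$ conforms, then $X_{t_x}=1$.

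We exclude three events:

- $\lambda(1)\le2/q$ and some member of $G$ conforms. This has probability at most $2j/q$.
- Some member of $G$ deviates but is not in $Q$. This has probability at most $j/q$.
- Two members of $G$ arrive within time $1/q$ of each other. This has probability at most $j^2/q$.

Their total probability is $O(1/a)$. Suppose that none occurs and $\lambda(1)\le2/q$. Then each member of $G$ is announced before the next member arrives.

Let $x\in G$ be better than an earlier $y\in G$. Step 1 for $y$ either selects $x$ or has already selected $a^8$ candidates at least $y\ge g_j$. If the latter happens for any $x$, then $N_j\ge a^8\ge Y$. Otherwise, all $Y$ such candidates $x$ are hired. ∎

### 6.2 The case where $j>a^8$

Now $T$, $Q$, and $q$ refer to Part B. As in the multiple-choice analysis of Fujii and Yoshida (2023), we split time at a first deviation. Before it, the predictions are high enough. After it, the deviating candidate keeps the forecasts high enough.

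**Lemma 4.** *If $a^8<j\le k$, then $\mathbb E[N_j]\ge(1-O(1/a))j$.*

*Proof.* Put $r_0=\lfloor(1-3/a)j/a^5\rfloor\le\kappa$. Call a pair $(r,i)$ with $r\le r_0$ *successful* if
$$g_j\le\theta_{r,i}\le y_{r,i}.$$

We first show that $N_j$ is at least the number of successful pairs. Fix a slot $i$, and consider its positions with thresholds at least $g_j$. If all are filled, the claim for this slot is immediate. Otherwise, let $\theta$ be the lowest threshold among those left vacant. All positions with thresholds in $[g_j,\theta)$ are filled. Every candidate at least $\theta$ in this slot fills a position with threshold at least $\theta$. Each successful pair with $\theta_{r,i}\ge\theta$ has its own such candidate, namely $y_{r,i}$. This proves the claim.

There are $r_0a^5\ge(1-4/a)j$ pairs. It remains to show that the expected fraction of unsuccessful pairs is $O(1/a)$.

Let $j'=\lfloor(1-1/a)j\rfloor$ and $G=\{g_{j'+1},\dots,g_j\}$, so that $|G|\ge a^7$. Let $\mathcal E$ be the event that

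- every slot contains at least $r_0$ of $g_1,\dots,g_{j'}$, and
- every deviating member of $G$ belongs to $Q$.

The count in one slot is binomial with mean $\mu=j'\ell\ge(1-2/a)j/a^5\ge a^3/2$, and $r_0\le(1-1/a)\mu$. The Chernoff bound and Theorem 1(iii) give
$$\Pr(\mathcal E\text{ fails})\le a^5\mathrm e^{-a/4}+k/q=O(1/a).$$

We also use the following consequence of the random shift $u$. For a set of times of measure $\gamma$ that does not depend on $u$, the expected fraction of slots starting in it is at most $\gamma/(\ell a^5)\le2\gamma$.

Let $t^*$ be the first time $t$ at which a member of $G$ arrives and $T(t)<g_j$, and call that member $x^*$. If there is none, put $t^*=1$. Every unsuccessful pair falls into one of four cases.

**(i) $T(s_i)>y_{r,i}$.** Since $q\ge r$ and $1/q\le\ell$, the time $s_i$ is unreliable. The expected fraction of such pairs is at most $2/q$.

**(ii) $f_{r,i}>y_{r,i}$.** Every later slot $l$ of the epoch has $z_{r,l}\le y_{r,i}<f_{r,i}$. By Lemma 2(a), the fraction of such pairs is at most $1/a$.

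**(iii) $\theta_{r,i}<g_j$ and $s_i\le t^*$.** The process $X_t=\mathbf 1\{T(t)<g_j,\ t\le t^*\}$ is predictable, and $X_{s_i}=1$. Almost surely, $\sum_{x\in G}X_{t_x}\le1$. By (2), $\mathbb E\int_0^1X_t\,\mathrm dt\le3/\sqrt{|G|}$. The expected fraction of such pairs is therefore $O(1/a)$.

**(iv) $\theta_{r,i}<g_j$ and $s_i>t^*$.** Assume $\mathcal E$. The candidate $x^*$ deviates, so it is announced by time $t^*+1/q$. At most two epochs meet $[t^*,t^*+1/q]$, and they contain at most a $2/a$ fraction of the pairs.

In every later epoch, $x^*\in P$. Moreover, $y_{r,l}>x^*$ for all slots $l$ and all $r\le r_0$. Hence $z_{r,l}\ge x^*$ throughout the epoch. By Lemma 2(b), we have $f_{r,i}\ge x^*\ge g_j$ for all but a $1/a$ fraction of its pairs.

Adding the four bounds and the probability that $\mathcal E$ fails completes the proof. ∎

### 6.3 The guarantee for Algorithm 3

Lemmas 3 and 4 together give the following result.

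**Theorem 5.** *Algorithm 3 hires at most $k$ candidates. For every instance and every $j\le k$, it satisfies*
$$\mathbb E[N_j]\ge\bigl(1-O(k^{-1/200})\bigr)(j-H_j).$$

**Corollary 1.** *The expected total value obtained by Algorithm 3 is at least*
$$\bigl(1-O(k^{-1/200})\bigr)\sum_{j=1}^k\left(1-\frac1j\right)v(g_j).$$
*Let $\alpha_k$ be the supremum of the competitive ratios that ordinal algorithms with capacity $k$ can guarantee for all $n$. Then $\inf_k\alpha_k>0$ and*
$$\frac12-O(k^{-1/200})\le\alpha_k\le\frac12.$$

*Proof.* Put $w_j=v(g_j)$ for $j\le k$ and $w_{k+1}=0$. The total value of the hires is at least $\sum_{j\le k}(w_j-w_{j+1})N_j$. Summation by parts gives
$$\sum_{j\le k}(w_j-w_{j+1})(j-H_j)=\sum_{j\le k}\left(1-\frac1j\right)w_j,$$
which proves the first claim.

For $k\ge5$, we have $\sum_{j=2}^k(1/2-1/j)\ge1/2$, so the right-hand side is at least $V^*/2$. This proves the lower bound on $\alpha_k$. For bounded $k$, Theorem 2 and $v(g_2)\ge V^*/k$ give a positive constant. Hence $\inf_k\alpha_k>0$.

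For the upper bound, apply Theorem 4 with $j=2$. Give the green candidates value $1$ and the red candidates value $0$. The total value is $N_2$ and $V^*=1$, so letting $n\to\infty$ gives $\alpha_k\le2-H_2=1/2$. ∎

## 7 Concluding remarks

We showed that adversarial arrivals cost only a constant factor in the probability of matching the second-best green candidate. For multiple hires, we determined the limiting ordinal guarantee at every rank. Both results rest on predictions that are usually correct and whose green deviations fit on a short list.

Two quantitative questions remain. The optimal ordinal success probability for a single hire lies between $10^{-5}$ and $1/2$, and we do not know its value. We also do not know whether the error in Theorem 5 can be reduced to the $O(1/\sqrt k)$ of the random order model.
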